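\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Magnitude homology of COMs and buildings]{Magnitude homology of complexes of oriented matroids and buildings}
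\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C40; Secondary 05C12, 51E24, 52C35, 55N35}

\begin{abstract}
We determine the integral magnitude cohomology ring of the tope graph of every complex of oriented matroids (COM).
Its structure constants are $0$ and $\pm1$, and the signs are given by chirotopes.
We also prove that Koizumi's face flag formula for magnitude homology holds for a finite partial cube if and only if it is the tope graph of a COM.
Both results rest on a decomposition theorem for metric spaces with enough gated subsets.
The same theorem computes the magnitude homology of all buildings, and in particular of all Coxeter groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Leinster's magnitude \cite{Lei19} assigns to a finite graph a power series that refines the number of vertices.
Hepworth and Willerton \cite{HW17} categorified it by bigraded groups $\MH_{k,\ell}$, and Hepworth \cite{Hep22} gave the corresponding cohomology a ring structure from which the graph can be recovered.
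These invariants are hard to compute.
The method of Kaneta and Yoshinaga \cite{KY21} reduces the groups to the homology of intervals, but only in lengths below that of the shortest $4$-cut.
Answers in all bidegrees are known only for special families, such as cycles \cite{Gu18}.

Tope graphs have recently become one of these families.
Following work with Liu \cite{KL26}, Koizumi \cite{Koi26a} proved that the magnitude homology of the tope graph of a real hyperplane arrangement is free on the set of face flags.
Liu \cite{Liu26} refined this into summands of rank at most one and found the cup product modulo $2$ for central arrangements.
Koizumi \cite{Koi26b} then extended the homology calculation and the mod $2$ product to oriented matroids.
In this paper we find the exact class of partial cubes for which the face flag formula is true, and we determine the cup product over $\ZZ$ on that whole class.

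Let $G\subseteq\{\pm1\}^E$ be a partial cube.
A \emph{cell} of $G$ is a finite convex subgraph that is preserved by reversing all its nonconstant coordinates.
A set $Z\subseteq E$ is \emph{incident} to a vertex $a$ if it is the set of nonconstant coordinates of a cell containing $a$.
A \emph{face flag} is a vertex together with a sequence $Z_1\supseteq\dots\supseteq Z_m$ of nonempty sets incident to it, and its length is $\sum_i\#Z_i$.
We call $G$ a \emph{COM-graph} if all its cells are gated.
By a theorem of Knauer and Marc \cite{KM20}, the finite COM-graphs are the tope graphs of the complexes of oriented matroids of \cite{BCK18}.
Our first result (Theorems~\ref{thm:flags} and~\ref{thm:sharp}) says, for finite $G$, that
\[
G\text{ is a COM-graph}
\quad\Longleftrightarrow\quad
\rank\MH_{*,\ell}(G)=\#\{\text{face flags of length }\ell\}\ \text{ for all }\ell.
\]
For every COM-graph, finite or not, the homology is free on the face flags and the magnitude homotopy types are wedges of spheres.
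The forward implication for finite graphs can also be obtained by combining \cite{Koi26b} with the vanishing theorem \cite[Theorem~5.3]{KL26}.
The backward implication comes from a converse to the Edelman--Walker theorem (Theorem~\ref{thm:char}).

Our second result (Theorem~\ref{thm:ring}) describes the integral cohomology ring of a COM-graph.
Encode a face flag by its vertex $a$ and the vector $\alpha=\sum_i\one_{Z_i}$.
We construct a basis $u_{a,\alpha}$ for which
\[
u_{a,\alpha}\,u_{b,\beta}=\varepsilon(\alpha,\beta)\,u_{a,\alpha+\beta}
\]
whenever the gradings allow a nonzero product.
The sign $\varepsilon(\alpha,\beta)$ is an explicit expression in the chirotopes of the cells.
This gives a presentation of the ring with quadratic relations, and reduction modulo $2$ recovers the product formula of \cite{Liu26,Koi26b}.
As far as we know, the integral products had not been determined even for general central arrangements.
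For symmetric groups there is a closely related computation by Benson \cite{Ben24} of the integral cohomology ring of the nilCoxeter algebra.

Behind these results is a theorem that does not mention hyperplanes.
Let $X$ be an $\NN$-valued metric space, and let $\Gamma(a,b)$ be the complex of geodesic chains from $a$ to $b$.
Suppose that whenever $\Gamma(a,b)$ is not acyclic, no geodesic from $a$ to $b$ can be prolonged beyond $b$ inside the gated hull $\hull{a,b}$.
Then Theorem~\ref{thm:decomp} gives a quasi-isomorphism
\[
\MC_{*,\ell}(X)\longrightarrow\bigoplus\Gamma(x_0,x_1)\otimes\dots\otimes\Gamma(x_{m-1},x_m),
\]
where the sum is over the chains of length $\ell$ with $\hull{x_0,x_1}\supseteq\dots\supseteq\hull{x_{m-1},x_m}$.
The hypothesis holds for the chamber graph of every building.
We thus obtain the magnitude homology of all buildings and of the Cayley graphs of all Coxeter groups, whereas \cite{Koi26a} treats Coxeter groups of finite and affine type.
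We do not determine the cup product for thick buildings.

To prove the decomposition theorem, we cut a chain at the first place where it stops being geodesic, and we sort chains by their gated hulls.
This single step replaces the localization and periodicity theorems of \cite{Koi26a}, and it needs no Alexander duality.
To compute products, we evaluate cohomology classes on shuffle cycles in weighted cubes, where multiplication takes place in a skew polynomial ring.
These cubes, and the use of bases of maximal weight, already appear in Liu's work \cite{Liu26}.

Section~2 collects the background, and Section~3 proves the decomposition theorem.
Section~4 characterizes COM-graphs by their intervals.
Section~5 proves the face flag formula and its converse, and Section~6 computes the ring.
Section~7 treats buildings, generalized polygons, and a partial cube for which the formula fails.

\subsection*{Use of AI}
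This paper was written by an AI model. No proof depends on a computer calculation.

\subsection*{Conventions and notation}
We put $\NN=\{0,1,2,\dots\}$ and use integer coefficients.
The indicator vector of a finite set $Z\subseteq E$ is $\one_Z\in\NN^{\oplus E}$.
Graphs are simple and connected, need not be locally finite, and carry the path metric.
The homology of a poset is that of its order complex, and a poset is \emph{acyclic} if its reduced homology vanishes.
The empty poset counts as the sphere $S^{-1}$.

\section{Preliminaries}

\subsection{Magnitude homology and cohomology}
Let $X$ be a metric space with distances in $\NN$.
Put $[a,b]=\{x\mid d(a,x)+d(x,b)=d(a,b)\}$.
The relation $x\le_a y$, defined by $x\in[a,y]$, is a partial order on $X$.
The open interval $(a,b)_X$ is $[a,b]\setminus\{a,b\}$ with this order.

A \emph{chain} of degree $k$ is a tuple $(x_0,\dots,x_k)$ with $x_{i-1}\ne x_i$ for all $i$.
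Its length is $\sum_i d(x_{i-1},x_i)$, and it is \emph{geodesic} if its length is $d(x_0,x_k)$.
The group $\MC_{k,\ell}(X)$ is free on the chains of degree $k$ and length $\ell$.
The differential is $\partial=\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if $x_i\in[x_{i-1},x_{i+1}]$ and is zero otherwise.
The homology is $\MH_{k,\ell}(X)$.
Subscripts $a\to\bullet$ and $a\to b$ select the summands with prescribed endpoints.
The cohomology $\MH^{k,\ell}(X)$ of the dual complex has the associative product \cite{Hep22} induced by
\[
(\phi\psi)(x_0,\dots,x_{p+q})=\phi(x_0,\dots,x_p)\,\psi(x_p,\dots,x_{p+q})
\qquad(\deg\phi=p,\ \deg\psi=q).
\]

For $a\ne b$, let $\Gamma(a,b)=\MC_{*,d(a,b)}(X)_{a\to b}$.
Dropping the endpoints of a chain identifies $\Gamma(a,b)$, up to signs, with the augmented chain complex of $(a,b)_X$ shifted by two.
Hence $H_k\Gamma(a,b)\cong\widetilde H_{k-2}((a,b)_X)$.
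We call the pair $(a,b)$ \emph{critical} if these groups do not all vanish.

We use the following homological form of Quillen's fiber lemma.

\begin{lemma}[{\cite[Lemma~4.1]{Koi26a}}]\label{lem:fiber}
Let $P$ be a subposet of $Q$ such that $\{p\in P\mid p\le x\}$ is acyclic for each $x\in Q\setminus P$.
Then $P\hookrightarrow Q$ is an isomorphism on reduced homology.
\end{lemma}

\begin{lemma}\label{lem:crit}
Let $D$ be a lower ideal of $(X\setminus\{a\},\le_a)$, and let $D^{\mathrm{cr}}$ be the set of $x\in D$ for which $(a,x)$ is critical.
Then $D^{\mathrm{cr}}\hookrightarrow D$ is an isomorphism on reduced homology.
\end{lemma}

\begin{proof}
For $x\in D\setminus D^{\mathrm{cr}}$, the fiber in Lemma~\ref{lem:fiber} is $(a,x)_X^{\mathrm{cr}}$, and $(a,x)_X$ is acyclic.
So the assertion for $D$ follows from the assertion for the ideals $(a,x)_X$ with $x\in D$.
For those ideals it follows in the same way, by induction on $d(a,x)$.
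\end{proof}

\subsection{Gated subsets}
A subset $K\subseteq X$ is \emph{convex} if $[x,y]\subseteq K$ for all $x,y\in K$.
A \emph{gate} of $x\in X$ in $K$ is a point $g\in K$ with $g\in[x,y]$ for all $y\in K$.
The set $K$ is \emph{gated} if every point has a gate in it.
The following facts are standard; see \cite{DS87}.
Gated sets are convex.
A subset of a gated set $K$ is gated in $K$ if and only if it is gated in $X$.
A nonempty intersection of two gated sets is gated.

The last fact extends to any family of gated sets with a common point $p$.
Indeed, the distance from $x$ to the intersection of a finite subfamily is an integer bounded by $d(x,p)$.
If we choose a subfamily maximizing it, then the gate of $x$ does not move when further members are added.
Thus each nonempty set $Y$ lies in a smallest gated set $\hull{Y}$, its \emph{gated hull}.

\subsection{Partial cubes}
A \emph{partial cube} is a graph $G$ with vertex set contained in $\{\pm1\}^E$ such that $d(x,y)=\#S(x,y)$, where $S(x,y)=\{e\mid x_e\ne y_e\}$.
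Then $x\le_a y$ means $S(a,x)\subseteq S(a,y)$.
We write $x^Z$ for the sign vector obtained by reversing the coordinates in $Z$, and we abbreviate $x^{\{e\}}$ to $x^e$.

The differential preserves the \emph{crossing vector} $\alpha=\sum_i\one_{S(x_{i-1},x_i)}$ of a chain.
The resulting summands are denoted by $\MC_{*,\alpha}$, $\MH_{*,\alpha}$ and $\MH^{*,\alpha}$.
A chain from $a$ with crossing vector $\alpha$ ends at the vector $a^\alpha$ obtained by reversing the coordinates where $\alpha$ is odd.
In particular, $\MC_{*,\one_{S(a,b)}}(G)_{a\to\bullet}=\Gamma(a,b)$.

For $K\subseteq G$, let $E(K)$ be the set of coordinates that are not constant on $K$.
A \emph{cell} is a nonempty finite convex set $A$ such that $x^{E(A)}\in A$ for all $x\in A$; these are the antipodal subgraphs of \cite{KM20}.
A set $Z$ is \emph{incident} to $x$ if $Z=E(A)$ for a cell $A$ containing $x$.

\begin{lemma}\label{lem:pc}
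Let $K$ be a nonempty convex subset of a partial cube $G$.
\begin{enumerate}
\item $K$ consists of all vertices of $G$ that agree with it outside $E(K)$.
\item A vertex $y$ has a gate in $K$ if and only if some $g\in K$ agrees with $y$ on $E(K)$.
\item If $Z$ is incident to $x$, then the corresponding cell is $[x,x^Z]$. A subset of $Z$ is incident to $x$ if and only if it is incident to $x^Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $y\notin K$, choose $x\in K$ nearest to $y$ and a neighbor $x^e\in[x,y]$.
If $e\in E(K)$, then $x^e\in[x,z]\subseteq K$ for some $z\in K$, contrary to the choice of $x$.
So $y$ differs from $K$ at $e\notin E(K)$.

(2) Both conditions on $g$ say that $S(y,g)\subseteq S(y,z)$ for all $z\in K$.

(3) The first assertion follows from (1). The second holds because $v\mapsto v^Z$ is an automorphism of the cell.
\end{proof}

Conversely, prescribing some coordinates defines a convex set.
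Hence intervals are convex, and every finite set lies in a finite convex set.

\subsection{Complexes of oriented matroids}
A \emph{COM-graph} is a partial cube in which every cell is gated.
A partial cube is a COM-graph if and only if all its finite convex subgraphs are.

\begin{theorem}[{\cite{KM20}}]\label{thm:KM}
The finite COM-graphs are exactly the tope graphs of simple COMs.
Those that are themselves cells are exactly the tope graphs of simple oriented matroids.
In both cases the cells are the sets of topes above a covector.
\end{theorem}

For example, the tope graph of a locally finite affine arrangement $\A$ is a COM-graph, since its finite convex subgraphs are tope graphs of realizable COMs \cite{BCK18}.
The sets incident to a chamber are the localizations $\A_F$ at its faces $F$.

Let $G$ be a COM-graph, let $A$ be a cell, and put $Z=E(A)$.
We call such a set $Z$ a \emph{flat} of $G$.
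By Lemma~\ref{lem:pc}(2), $A$ and $G$ have the same projection to $\{\pm1\}^Z$.
By Theorem~\ref{thm:KM}, this projection is the set of topes of an oriented matroid $\M_Z$, whose rank we denote by $r(Z)$.
For flats $Y\subseteq Z$, the oriented matroid $\M_Y$ is the restriction of $\M_Z$ to $Y$.
We need three facts about oriented matroids.

\begin{enumerate}
\item[(O1)] Let $Z$ be incident to $a$. The subsets of $Z$ incident to $a$ are the zero sets of the covectors of $\M_Z$ below $a|_Z$. They are closed in the underlying matroid, and their intersections are again such sets. They form a lattice graded by $r$, in which each interval of length two has four elements \cite[Theorem~4.1.14]{BLSWZ}.
\item[(O2)] If $Z\neq\varnothing$ is incident to $a$, then $(a,a^Z)_G$ is homotopy equivalent to $S^{r(Z)-2}$. This is part of the Edelman--Walker theorem \cite{EW85}, \cite[Theorem~4.4.2]{BLSWZ}.
\item[(O3)] Let $\chi$ be a chirotope of an oriented matroid of rank $n$. If $(e,e_2,\dots,e_n)$ and $(f,e_2,\dots,e_n)$ are different bases and $C$ is a signed circuit in their union, then
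\[
\chi(f,e_2,\dots,e_n)=-C_eC_f\,\chi(e,e_2,\dots,e_n).
\]
Signed circuits are orthogonal to covectors. If $Y$ is closed of rank $n-1$ and $e\notin Y$, then $\chi(\,\cdot\,,e)$ is a chirotope of the restriction to $Y$. See \cite[Chapter~3]{BLSWZ}.
\end{enumerate}

\section{The decomposition theorem}

Throughout this section, $X$ is an $\NN$-valued metric space.

\begin{definition}
We say that $X$ satisfies the \emph{gate condition} if, for every critical pair $(a,b)$, the point $b$ is a maximal element of $(\hull{a,b},\le_a)$.
A chain $(x_0,\dots,x_m)$ with $m\ge0$ is \emph{nested} if every pair $(x_{i-1},x_i)$ is critical and $x_{i+1}\in\hull{x_{i-1},x_i}$ for $0<i<m$.
\end{definition}

\begin{theorem}[Decomposition]\label{thm:decomp}
Suppose that $X$ satisfies the gate condition.
For $a\in X$ and $\ell\ge0$ there is a quasi-isomorphism
\[
\Phi\colon\MC_{*,\ell}(X)_{a\to\bullet}\longrightarrow
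\bigoplus_{(x_0,\dots,x_m)}\Gamma(x_0,x_1)\otimes\dots\otimes\Gamma(x_{m-1},x_m),
\]
where the sum is over the nested chains of length $\ell$ with $x_0=a$.
It sends a concatenation of geodesic chains along a nested chain to their tensor product, and it sends every other chain to zero.
\end{theorem}

Including non-critical pairs in the sum would only add acyclic summands.

For $a\ne c$, let $T_\ell(a,c)\subseteq\MC_{*,\ell}(X)_{c\to\bullet}$ be spanned by the chains $(c=y_0,\dots,y_p)$ with $p=0$ or $c\notin[a,y_1]$.
This is a subcomplex, since $y_1\in[c,y_2]$ and $c\in[a,y_2]$ imply $c\in[a,y_1]$.
The next lemma is proved by inserting a gate, as in the excision theorem of \cite{HW17}.

\begin{lemma}\label{lem:tail}
Let $K$ be a gated set containing $a\ne c$, and suppose that $c$ is maximal in $(K,\le_a)$.
Then
\[
T_\ell(a,c)=\MC_{*,\ell}(K)_{c\to\bullet}\oplus T',
\]
where $T'$ is spanned by the chains of $T_\ell(a,c)$ not contained in $K$.
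The complex $T'$ is acyclic.
\end{lemma}

\begin{proof}
By maximality, every chain in $K$ starting at $c$ belongs to $T_\ell(a,c)$.
By convexity of $K$, both summands are subcomplexes.

For a chain in $T'$, let $y_i$ be its first point outside $K$, and filter $T'$ by the number of terms in $(y_i,\dots,y_p)$.
The faces $\partial_j$ with $j<i$ preserve this final segment, and the others shorten it.
So the associated graded complex is a direct sum of complexes $U$, one for each final segment.
The filtration is finite, and it suffices to show that each $U$ is acyclic.

Let $g$ be the gate of $y_i$ in $K$.
For $y,y'\in K$, we have $y'\in[y,y_i]$ if and only if $y'\in[y,g]$.
Write $U=U_0\oplus U_1$ as groups, where $U_1$ is spanned by the chains with $y_{i-1}=g$ and $U_0$ by the others.
Then $U_0$ is a subcomplex, because $y_{i-1}$ cannot be deleted when $y_{i-2}=g$.

A chain in $U_1$ has $i\ge2$, since otherwise $c=g\in[a,y_1]$.
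Its point $y_{i-1}=g$ can always be deleted, and the result lies in $U_0$.
Its other faces lie in $U_1$.
Deleting $g$ is a bijection from the basis of $U_1$ to that of $U_0$.
The inverse inserts $g$ before $y_i$; when $i=1$ the result lies in $T'$ by maximality of $c$.
Therefore $U$ is the mapping cone of an isomorphism.
\end{proof}

Let $(a=x_0,\dots,x_k)$ be a chain with $k\ge1$.
Its \emph{turning point} is $x_j$, where $j$ is the largest index such that $(x_0,\dots,x_j)$ is geodesic.

\begin{proposition}\label{prop:step}
Suppose that $X$ satisfies the gate condition, and let $\ell>0$.
There is a quasi-isomorphism
\[
\MC_{*,\ell}(X)_{a\to\bullet}\longrightarrow
\bigoplus_{c\,:\,(a,c)\text{ critical}}\Gamma(a,c)\otimes\MC_{*,\ell-d(a,c)}(\hull{a,c})_{c\to\bullet}.
\]
It cuts a chain at its turning point $c$ if $(a,c)$ is critical and the chain lies in $\hull{a,c}$, and it kills the chain otherwise.
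\end{proposition}

\begin{proof}
A nonzero face of a chain has the same gated hull as the chain, because gated sets are convex.
Hence $\MC_{*,\ell}(X)_{a\to\bullet}=\bigoplus_F C^F$, where $C^F$ is spanned by the chains with gated hull $F$.

Passing to a nonzero face does not change the length of the initial segment up to any surviving point.
So if the turning point is $x_j$, then a nonzero face $\partial_i$ has the same turning point for $i\ne j$, and has turning point $x_{j-1}<_a x_j$ for $i=j$.
Filter $C^F$ by the distance from $a$ to the turning point.
This filtration is finite.
Its associated graded complex is $\bigoplus_c\gr_c^F$, where $\gr_c^F$ is spanned by the chains with turning point $c$.
Cutting at $c$ gives an isomorphism of complexes
\[
\bigoplus_F\gr_c^F\cong\Gamma(a,c)\otimes T_{\ell-d(a,c)}(a,c).
\]
If $(a,c)$ is not critical, the right-hand side is acyclic, and so is each $\gr_c^F$.
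If $(a,c)$ is critical, apply Lemma~\ref{lem:tail} to $K=\hull{a,c}$.
A geodesic chain from $a$ to $c$ lies in $K$, so
\[
\gr_c^K\cong\Gamma(a,c)\otimes\MC_{*,\ell-d(a,c)}(K)_{c\to\bullet},
\qquad
\bigoplus_{F\ne K}\gr_c^F\cong\Gamma(a,c)\otimes T'.
\]
The second complex is acyclic.

Now fix $F$, and let $M$ be the set of points $c$ such that $(a,c)$ is critical and $\hull{a,c}=F$.
We have shown that $\gr_c^F$ is acyclic for $c\notin M$.
By the gate condition, every element of $M$ is maximal in $(F,\le_a)$.
Thus a face that changes the turning point never has its new turning point in $M$.
It follows that the chains with turning point outside $M$ span a subcomplex $N\subseteq C^F$, and that $C^F/N=\bigoplus_{c\in M}\gr_c^F$ as complexes.
The induced filtration of $N$ has acyclic graded pieces, so $N$ is acyclic.
Summing over $F$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
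We use induction on $\ell$, the case $\ell=0$ being clear.
Intervals and gated hulls computed in a gated subset agree with those computed in $X$.
Hence each $\hull{a,c}$ satisfies the gate condition, and the induction hypothesis applies to the second factors in Proposition~\ref{prop:step}.
Tensoring with the bounded free complex $\Gamma(a,c)$ preserves quasi-isomorphisms.
Finally, for a critical pair $(a,c)$, the nested chains beginning with $a,c$ are obtained by prefixing $a$ to the nested chains of $\hull{a,c}$ starting at $c$.
\end{proof}

The \emph{magnitude homotopy type} of a graph in length $\ell$ is a pointed CW complex with reduced cellular chain complex $\MC_{*,\ell}$ \cite{HW17,TY24}.
It has one simplex for each chain of length $\ell$, and all faces of smaller length are collapsed to the base point.

\begin{corollary}\label{cor:spheres}
Let $G$ be a graph satisfying the gate condition.
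Suppose that for each critical pair the homology of $\Gamma(a,b)$ is free and concentrated in one degree.
Then
\[
\MH_{*,\ell}(G)\cong\bigoplus_{(x_0,\dots,x_m)}\ \bigotimes_{i=1}^m H_*\Gamma(x_{i-1},x_i),
\]
where the sum is over the nested chains of length $\ell$.
All magnitude homotopy types of $G$ are homotopy equivalent to wedges of spheres.
\end{corollary}

\begin{proof}
The first assertion follows from the K\"unneth theorem.
The second is clear for $\ell\le1$, so let $\ell\ge2$.
Distinct nonzero faces of a chain are distinct chains, so the chains killed by $\Phi$ form a CW subcomplex.
Collapsing it is a homology isomorphism onto a wedge with one summand for each nested chain.
The source and all the summands are simply connected, because a $1$-cell $(a,b)$ bounds the $2$-cell $(a,x,b)$ for any $x\in(a,b)_G$.
Each summand has free homology in a single degree.
The Hurewicz and Whitehead theorems finish the proof.
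\end{proof}

\section{Critical intervals in partial cubes}

The Edelman--Walker theorem implies that an open interval in the tope graph of an oriented matroid is contractible unless the closed interval is a cell.
We show that the homological form of this property characterizes COM-graphs.

\begin{theorem}\label{thm:char}
The following conditions on a partial cube $G$ are equivalent.
\begin{enumerate}
\item $G$ is a COM-graph.
\item The interval $[a,b]$ is a cell for every critical pair $(a,b)$.
\item $G$ satisfies the gate condition.
\end{enumerate}
\end{theorem}

For finite graphs, the implication (1)$\Rightarrow$(2) also follows from \cite[Theorem~5.3]{KL26}.
The next lemma gives both directions at once.
In it, $-x$ denotes $x^{E(K)}$.

\begin{lemma}\label{lem:minimal}
Let $K$ be a finite partial cube whose proper convex subgraphs all satisfy conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:char}.
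If $K$ satisfies \textup{(1)}, then it satisfies \textup{(2)}.
If $K$ does not satisfy \textup{(1)}, then $K$ is not a cell, and there are vertices $x,-x\in K$ such that $H_*\Gamma(x,-x)$ has positive rank.
\end{lemma}

\begin{proof}
We start with an observation.
\begin{enumerate}
\item[$(\ast)$] If $y\in K$ has no gate in a cell $A$, then $y$ differs from $A$ in every coordinate of $E(K)\setminus E(A)$.
\end{enumerate}
Indeed, otherwise $A$ and $y$ lie in a proper convex subgraph, where the gate exists.

Suppose that $K$ is a cell.
Condition (2) holds, since every interval is either $K$ or a proper convex subgraph.
If $y$ had no gate in a cell $A$, then $-y\in A$ by $(\ast)$ and Lemma~\ref{lem:pc}(1), and $(-y)^{E(A)}$ would be a gate of $y$.
So (1) holds too.

From now on $K$ is not a cell.
Then $\#E(K)\ge2$, and $K_0=\{x\in K\mid -x\in K\}$ is a proper subset of $K$.
Condition (2) says that no pair $(x,-x)$ with $x\in K_0$ is critical.
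Let $L_x$ be the poset of nonempty sets incident to $x$.
Every cell is a proper convex subgraph, so (O2) applies to it.
Thus $Z\mapsto x^Z$ identifies $L_x$ with the set of $y\ne -x$ for which $(x,y)$ is critical.
Lemma~\ref{lem:crit} gives two facts:
\begin{enumerate}
\item[(i)] for $y\in K\setminus\{x,-x\}$, the poset $\{Z\in L_x\mid Z\subseteq S(x,y)\}$ is acyclic;
\item[(ii)] for $x\in K_0$, the posets $L_x$ and $(x,-x)_K$ have the same homology.
\end{enumerate}
For (i), we have used that $[x,y]\setminus\{x\}$ has a maximum.

Let $x\in K_0$, and let $y=(-x)^e$ be a neighbor of $-x$ in $K$.
Let $L^+=\{Z\in L_x\mid e\in Z\}$ and $L^-=L_x\setminus L^+$.
By (i), $L^-$ is acyclic.
Since $-y=x^e$, we have $y\in K_0$ if and only if $x^e\in K$.

\smallskip\noindent
\emph{Claim A. If $y\in K_0$, then $L_x$ and $L_{x^e}$ have the same homology.}

Here $\{e\}$ is a minimal element of $L_x$.
Let $Z\in L^+$ with $Z\ne\{e\}$.
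The cell $[x,x^Z]$ contains $x^e$, and hence also $x^{Z\setminus\{e\}}$.
By (i), the elements of $L^-$ below $Z$ form an acyclic poset.
Lemma~\ref{lem:fiber} shows that $L_x\setminus\{\{e\}\}$ is acyclic.
Consequently
\[
\widetilde H_k(L_x)\cong\widetilde H_{k-1}\bigl(\{Z\in L_x\mid Z\supsetneq\{e\}\}\bigr).
\]
The poset on the right is the poset of cells properly containing the edge $\{x,x^e\}$.
The same argument applies with $x$ and $x^e$ interchanged, which proves the claim.

\smallskip\noindent
\emph{Claim B. If $y\notin K_0$, then $y$ has no gate in $[x,x^Z]$ for any $Z\in L^+$, and $\widetilde H_*(L_x)$ is free of rank $\#L^+$.}

If $g$ were such a gate, then $g^Z=x^e$ would be a vertex.
This proves the first assertion.
Next suppose that $Z\subsetneq Z'$ both lie in $L^+$.
The image of $[x,x^Z]$ under the automorphism $v\mapsto v^{Z'}$ of $[x,x^{Z'}]$ is a cell $B$ with $E(B)=Z$.
It has the same projection to $\{\pm1\}^Z$ as $[x,x^Z]$, so $y$ has no gate in $B$.
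But $y$ agrees with $B$ on $Z'\setminus Z$, which contradicts $(\ast)$.
Thus $L^+$ consists of maximal elements of $L_x$.
Since $L^-$ is acyclic, Lemma~\ref{lem:crit} gives
\[
\widetilde H_k(L_x)\cong\bigoplus_{Z\in L^+}\widetilde H_{k-1}(\{Y\in L_x\mid Y\subsetneq Z\})
\cong\bigoplus_{Z\in L^+}\widetilde H_{k-1}((x,x^Z)_K).
\]
The claim now follows from (O2).

\smallskip
Assume that $K$ satisfies (1), and let $x\in K_0$.
Choose a path $-x=y_0,y_1,\dots,y_p$ whose last vertex is its only vertex outside $K_0$.
By Claim A, the posets $L_{-y_0},\dots,L_{-y_{p-1}}$ have the same homology.
Apply Claim B to $-y_{p-1}$ and $y_p$.
All cells are gated, so $L^+$ is empty and these posets are acyclic.
By (ii), the pair $(x,-x)$ is not critical, and (2) holds.

Assume instead that a cell $A$ is not gated, and put $Z=E(A)$.
Since $K$ is connected, there are adjacent vertices $y$ and $y^e$ such that $y^e$ has a gate $g$ in $A$ and $y$ has none.
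Then $e\in Z$.
Put $x=g^Z\in A$.
By $(\ast)$ we have $-x=y^e$, so $x\in K_0$ and $y=(-x)^e$.
If $x^e$ were a vertex, it would lie in $A$, and $(x^e)^Z$ would be a gate of $y$.
So Claim B applies, and $Z\in L^+$.
By (ii), $H_*\Gamma(x,-x)$ has positive rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Each of (1) and (2) holds for a partial cube if and only if it holds for all its finite convex subgraphs.
Their equivalence therefore follows from Lemma~\ref{lem:minimal} by induction on the number of vertices.
If they hold and $(a,b)$ is critical, then $[a,b]$ is gated.
So $\hull{a,b}=[a,b]$, and (3) follows.

Finally, assume (3), and suppose that $A$ is an inclusion-minimal cell that is not gated.
Put $Z=E(A)$, which is nonempty.
By minimality, $A$ is itself a COM-graph.
By (O2), every pair $(x^Z,x)$ with $x\in A$ is critical, and its gated hull is $\hull{A}$.
As $\hull{A}$ is connected and larger than $A$, some $x\in A$ has a neighbor $x^e\in\hull{A}\setminus A$.
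Then $e\notin Z$ by Lemma~\ref{lem:pc}(1).
Hence $x<_{x^Z}x^e$, contradicting (3).
\end{proof}

\section{Magnitude homology of COM-graphs}

\subsection{The face flag formula}
Let $G$ be a partial cube.
The \emph{level sets} of $\alpha\in\NN^{\oplus E}$ are $Z_i(\alpha)=\{e\mid\alpha_e\ge i\}$ for $i\ge1$.
We call $(a,\alpha)$ \emph{admissible} if all of them are incident to the vertex $a$.
A weakly decreasing sequence of nonempty sets is recovered from $\sum_i\one_{Z_i}$ as its sequence of nonempty level sets.
So admissible pairs are the same thing as the face flags of the introduction, and the length of the flag is $|\alpha|=\sum_e\alpha_e$.
If $G$ is a COM-graph and $(a,\alpha)$ is admissible, put
\[
\rho(\alpha)=\sum_{i\ge1}r(Z_i(\alpha)).
\]

\begin{theorem}\label{thm:flags}
For every COM-graph $G$,
\[
\MH_{k,\alpha}(G)_{a\to\bullet}\cong
\begin{cases}
\ZZ,&\text{if $(a,\alpha)$ is admissible and $k=\rho(\alpha)$};\\
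0,&\text{otherwise}.
\end{cases}
\]
All magnitude homotopy types of $G$ are homotopy equivalent to wedges of spheres.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:char} and (O2), the gate condition holds, and the critical pairs are the pairs $(x,x^Z)$ with $Z\ne\varnothing$ incident to $x$.
Such a pair has gated hull $[x,x^Z]$, and the homology of $\Gamma(x,x^Z)$ is $\ZZ$ in degree $r(Z)$.

A nested chain from $x_0=a$ is thus given by $x_i=x_{i-1}^{Z_i}$, where $Z_1\supseteq\dots\supseteq Z_m\neq\varnothing$ and each $Z_i$ is incident to $x_{i-1}$.
By repeated use of Lemma~\ref{lem:pc}(3), the last condition is equivalent to each $Z_i$ being incident to $a$.
So there is exactly one nested chain from $a$ with crossing vector $\alpha$ if $(a,\alpha)$ is admissible, and there is none otherwise.
The map $\Phi$ preserves crossing vectors, so the assertions follow from Theorem~\ref{thm:decomp} and Corollary~\ref{cor:spheres}.
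\end{proof}

After reversing chains, this gives \cite[Theorem~6.4]{Koi26a} for arrangements, together with its refinement in \cite{Liu26} and its extension in \cite{Koi26b}.

\subsection{The converse}

\begin{theorem}\label{thm:sharp}
Let $G$ be a partial cube that is not a COM-graph.
Let $\ell$ be the least value of $\#E(K)$ over the finite convex subgraphs $K$ that are not COM-graphs.
For all $a$ and all $\alpha$ with $|\alpha|=\ell$, the group $\MH_{*,\alpha}(G)_{a\to\bullet}$ has rank one if $(a,\alpha)$ is admissible.
It has positive rank for at least one such pair that is not admissible.
In particular, if $G$ is finite, then $\rank\MH_{*,\ell}(G)$ exceeds the number of face flags of length $\ell$.
\end{theorem}

\begin{proof}
If $K$ attains the minimum, then its proper convex subgraphs are COM-graphs by Lemma~\ref{lem:pc}(1).
By Theorem~\ref{thm:char}, Lemma~\ref{lem:minimal} applies to $K$.
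So $K$ is not a cell, and for some $x\in K$ with $[x,x^{E(K)}]=K$ the group $\MH_{*,\one_{E(K)}}(G)_{x\to\bullet}$ has positive rank.
The pair $(x,\one_{E(K)})$ is not admissible, which proves the second assertion.

Now let $(a,\alpha)$ be admissible with $|\alpha|=\ell$, and let $A$ be the cell through $a$ with $E(A)=\supp(\alpha)$.
Then $\#E(A)\le\ell$.
We have just seen that no cell attains the minimum, so $A$ is a COM-graph.
All chains from $a$ with crossing vector $\alpha$ lie in $A$.
Theorem~\ref{thm:flags} applied to $A$ proves the first assertion.
\end{proof}

\section{The integral cohomology ring}

Let $G$ be a COM-graph.
We determine the ring
\[
R(G)=\bigoplus_{a,k,\alpha}\MH^{k,\alpha}(G)_{a\to\bullet}.
\]
For finite $G$ this is the whole magnitude cohomology ring.
In general, $\MH^{k,\ell}(G)$ is the direct product of the corresponding summands.
By Theorem~\ref{thm:flags}, each summand is the dual of the corresponding homology group.
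Fix a chirotope $\chi_Z$ of $\M_Z$ for each flat $Z$, with $\chi_\varnothing=1$.

\subsection{Cubes and fundamental classes}
Let $Z$ be incident to $a$, and put $n=r(Z)$.
A \emph{complete flag} of $Z$ at $a$ is a sequence
\[
\F=(\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_n=Z)
\]
of sets incident to $a$.
Its \emph{blocks} are the sets $P_j=F_j\setminus F_{j-1}$.
A \emph{transversal} is a choice of elements $e_j\in P_j$; it is a basis of $\M_Z$.

Suppose that all $F_i$ are incident to a vertex $x$.
Then they are all incident to $x^{F_j}$.
For $i<j$ this is Lemma~\ref{lem:pc}(3), and for $i\ge j$ it holds because $x^{F_j}\in[x,x^{F_i}]$.
It follows that all $2^n$ vectors obtained from $a$ by reversing a union of blocks are vertices, and that $\F$ is a complete flag at each of them.
We denote this set of vertices by $Q$; it is the weighted cube considered in \cite{Liu26}.

A \emph{block vector} is a vector $\eta=\sum_j\eta_j\one_{P_j}$ with $\eta_j\in\NN$.
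Put $\|\eta\|=\sum_j\eta_j$.
For $x\in Q$ and a word $w$ in the letters $1,\dots,n$, let $x(w)$ be the chain that starts at $x$ and reverses the blocks $P_{w_1},P_{w_2},\dots$ in turn.
Define
\[
\zeta_\F(x,\eta)=\sum_w(-1)^{\inv(w)}x(w)\in\MC_{\|\eta\|,\eta}(G)_{x\to\bullet}.
\]
Here $w$ runs over the words in which each letter $j$ occurs $\eta_j$ times, and $\inv(w)$ is the number of pairs $p<q$ with $w_p>w_q$.
This is a cycle.
Indeed, a face between two equal letters is zero, and a face between two different letters cancels the same face of the word with these letters swapped.

For a chirotope $\chi$ of $\M_Z$, put
\[
\sgn_\chi(\F)=\chi(e_1,\dots,e_n)\,a_{e_1}\cdots a_{e_n},
\qquad
z_\chi=\sum_\F\sgn_\chi(\F)\,(a,a^{F_1},\dots,a^{F_n}),
\]
where the sum is over the complete flags of $Z$ at $a$.
The next lemma should be compared with the integral generators for antipodal endpoints that Liu \cite{Liu26} constructs for arrangements.

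\begin{lemma}\label{lem:fund}
The sign $\sgn_\chi(\F)$ does not depend on the transversal.
The chain $z_\chi$ is a cycle whose class generates $\MH_{n,\one_Z}(G)_{a\to\bullet}\cong\ZZ$.
For every complete flag $\F$ of $Z$ at $a$,
\[
[\zeta_\F(a,\one_Z)]=\sgn_\chi(\F)\,[z_\chi].
\]
\end{lemma}

\begin{proof}
Replace $e=e_j$ by another element $f\in P_j$.
The circuit $C$ in (O3) is contained in $\{e_1,\dots,e_{j-1},e,f\}$.
It is orthogonal to the covector below $a|_Z$ with zero set $F_{j-1}$, so $C_ea_e=-C_fa_f$.
Thus $\chi$ changes by the factor $a_ea_f$, and $\sgn_\chi(\F)$ does not change.

For $0<j<n$, by (O1) there is exactly one other flag $\F'$ that differs from $\F$ only in its $j$th member $F_j'$.
Choose $e\in F_j\setminus F_{j-1}$ and $f\in F'_j\setminus F_{j-1}$.
Since $F_j\cap F_j'=F_{j-1}$, we may use $(e,f)$ in positions $j,j+1$ for $\F$, and $(f,e)$ for $\F'$.
Hence $\sgn_\chi(\F')=-\sgn_\chi(\F)$, and $\partial z_\chi=0$.

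We prove the remaining assertions by induction on $n$; they are clear for $n\le1$.
Let $n\ge2$, put $c=a^{F_{n-1}}$, and let
\[
D=\{x\in(a,a^Z)_G\mid x\not>_a c\}.
\]
This is a lower ideal.
It contains all $x\in(a,a^Z)_G$ for which $(a,x)$ is critical, because no set incident to $a$ lies strictly between $F_{n-1}$ and $Z$.
By Lemma~\ref{lem:crit}, the subcomplex $\Gamma_D\subseteq\Gamma(a,a^Z)$ of chains with interior points in $D$ has the same homology as $\Gamma(a,a^Z)$.
Both $z_\chi$ and $\zeta_\F(a,\one_Z)$ lie in $\Gamma_D$.

Define $\kappa\colon\Gamma_D\to\Gamma(a,c)$, of degree $-1$, by deleting the last point of a chain if its penultimate point is $c$, and by zero otherwise.
Since $c$ is maximal in $D$, the map $\kappa$ commutes with $\partial$.
Put $\F^-=(F_0,\dots,F_{n-1})$ and $\chi^-=a_{e_n}\chi(\,\cdot\,,e_n)$, which is a chirotope of $\M_{F_{n-1}}$ by (O3).
From the definitions,
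\[
\kappa\,\zeta_\F(a,\one_Z)=\zeta_{\F^-}(a,\one_{F_{n-1}}),\qquad
\kappa\,z_\chi=z_{\chi^-},\qquad
\sgn_{\chi^-}(\F^-)=\sgn_\chi(\F).
\]
By induction, $\kappa$ induces a surjection from $H_n\Gamma_D\cong\ZZ$ onto $H_{n-1}\Gamma(a,c)\cong\ZZ$.
This surjection is an isomorphism, so both assertions follow from the case $n-1$.
\end{proof}

Let $u_{a,Z}\in\MH^{r(Z),\one_Z}(G)_{a\to\bullet}$ be the class with value $1$ on $z_{\chi_Z}$.
For an admissible pair $(a,\alpha)$ with nonempty level sets $Z_1,\dots,Z_m$, put
\[
u_{a,\alpha}=u_{x_0,Z_1}u_{x_1,Z_2}\cdots u_{x_{m-1},Z_m},
\qquad x_0=a,\quad x_i=x_{i-1}^{Z_i}.
\]
For $\alpha=0$ we take the idempotent $u_{a,\varnothing}$.

\subsection{The signs}
Call $(a,\alpha,\beta)$ \emph{compatible} if the pairs $(a,\alpha)$, $(a^\alpha,\beta)$ and $(a,\alpha+\beta)$ are admissible and $\rho(\alpha+\beta)=\rho(\alpha)+\rho(\beta)$.
Given such a triple, put $\gamma=\alpha+\beta$ and $Z=\supp(\gamma)$.
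For a basis $I$ of $\M_Z$ and $\eta\in\{\alpha,\beta,\gamma\}$, we have
\begin{equation}\label{eq:weight}
\eta(I):=\sum_{e\in I}\eta_e=\sum_i\#(I\cap Z_i(\eta))\le\rho(\eta).
\end{equation}
Equality holds if and only if $I$ meets every level set of $\eta$ in a basis of that set.
For $\eta=\gamma$, equality can be achieved by extending bases of the level sets successively.
We call $I$ \emph{optimal} if $\gamma(I)=\rho(\gamma)$.
Since $\rho(\gamma)=\rho(\alpha)+\rho(\beta)$, an optimal basis gives equality in \eqref{eq:weight} for $\alpha$ and $\beta$ as well.

For an optimal basis $I$, consider the skew polynomial ring
\[
\Lambda_I=\ZZ\langle y_e\mid e\in I\rangle/(y_ey_f+y_fy_e\mid e\ne f).
\]
If $Y$ is a level set of $\alpha$, $\beta$ or $\gamma$ and $I\cap Y=\{f_1,\dots,f_s\}$, put
\[
y_I(Y)=\chi_Y(f_1,\dots,f_s)\,y_{f_1}\cdots y_{f_s}.
\]
This does not depend on the order of the $f_i$.
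Put $y_I(\eta)=y_I(Z_1(\eta))\,y_I(Z_2(\eta))\cdots$, which is a signed monomial with exponent $\eta|_I$.
We define $\varepsilon(\alpha,\beta)\in\{\pm1\}$ by
\begin{equation}\label{eq:sign}
y_I(\alpha)\,y_I(\beta)=\varepsilon(\alpha,\beta)\,y_I(\alpha+\beta).
\end{equation}

\begin{lemma}\label{lem:sign}
The sign $\varepsilon(\alpha,\beta)$ does not depend on the optimal basis $I$.
\end{lemma}

\begin{proof}
The bases of maximal weight in a matroid are the bases of a matroid, so they are connected by single exchanges.
Let $I$ and $I'=(I\setminus\{e\})\cup\{f\}$ be different optimal bases, and let $C$ be a signed circuit in $I\cup\{f\}$.
A level set $Y$ of $\alpha$, $\beta$ or $\gamma$ meets both $I$ and $I'$ in bases of $Y$.
So either $Y$ contains neither $e$ nor $f$, or it contains the support of $C$.
By (O3), the isomorphism $\Lambda_I\to\Lambda_{I'}$ that sends $y_e$ to $-C_eC_fy_f$ and fixes the other variables takes $y_I(Y)$ to $y_{I'}(Y)$.
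Apply it to \eqref{eq:sign}.
\end{proof}

\subsection{The product formula}

\begin{theorem}\label{thm:ring}
The classes $u_{a,\alpha}$, for $(a,\alpha)$ admissible, form a $\ZZ$-basis of $R(G)$.
Their products are
\[
u_{a,\alpha}\,u_{b,\beta}=
\begin{cases}
\varepsilon(\alpha,\beta)\,u_{a,\alpha+\beta},&\text{if $b=a^\alpha$ and $(a,\alpha,\beta)$ is compatible};\\
0,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
The product vanishes if $b\ne a^\alpha$.
If $b=a^\alpha$, it lies in $\MH^{\rho(\alpha)+\rho(\beta),\alpha+\beta}(G)_{a\to\bullet}$, which by Theorem~\ref{thm:flags} is zero unless the triple is compatible.
So let $(a,\alpha,\beta)$ be compatible, and put $\gamma=\alpha+\beta$.

By (O1), the level sets of $\gamma$ can be refined to a complete flag $\F$ of $\supp(\gamma)$ at $a$.
Every transversal $I$ of $\F$ is optimal, so $\alpha(I)=\rho(\alpha)$ and $\beta(I)=\rho(\beta)$.
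Changing one element of $I$ at a time, we see that $\alpha$ and $\beta$ are constant on each block.
Thus each $\eta\in\{\alpha,\beta,\gamma\}$ is a block vector with $\|\eta\|=\rho(\eta)$, and each level set $Y$ of $\eta$ is a union of exactly $r(Y)$ blocks.
Fix a transversal $I=(e_1,\dots,e_n)$, and let $Q$ be the cube of $\F$.

For $x\in Q$, a block vector $\eta$, and $\phi\in\MH^{\|\eta\|,\eta}(G)_{x\to\bullet}$, define
\[
\ev(\phi)=\phi\bigl(\zeta_\F(x,\eta)\bigr)\,y_{e_1}^{\eta_1}\cdots y_{e_n}^{\eta_n}\in\Lambda_I.
\]
If $\eta'$ is another block vector and $\psi\in\MH^{\|\eta'\|,\eta'}(G)_{x^\eta\to\bullet}$, then
\begin{equation}\label{eq:mult}
\ev(\phi\psi)=\ev(\phi)\ev(\psi).
\end{equation}
Indeed, the only words that contribute to $(\phi\psi)(\zeta_\F(x,\eta+\eta'))$ are the concatenations $ww'$ of a word for $\eta$ and a word for $\eta'$.
For these, $\inv(ww')=\inv(w)+\inv(w')+\sum_{i>j}\eta_i\eta'_j$.
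The last term gives exactly the sign that arises from reordering the product of the two monomials in $\Lambda_I$.

Let $Y$ be a level set of $\alpha$, $\beta$ or $\gamma$, and let $x\in Q$ be a vertex to which $Y$ is incident.
All $F_j$ are incident to $x$, so by (O1) the sets $Y\cap F_j$ are incident to $x$.
After repetitions are removed, they form a complete flag of $Y$ at $x$, whose blocks are the $P_j$ contained in $Y$.
The cycle $\zeta_\F(x,\one_Y)$ is the cycle associated with this flag.
Lemma~\ref{lem:fund} therefore gives
\[
\ev(u_{x,Y})=\Bigl(\prod_{e\in I\cap Y}x_e\Bigr)\,y_I(Y).
\]
In the product defining $u_{x,\eta}$, each coordinate $e\in Z_i(\eta)$ has been reversed $i-1$ times before the $i$th factor.
By \eqref{eq:mult}, for each of the pairs $(x,\eta)=(a,\alpha),(a^\alpha,\beta),(a,\gamma)$ we get
\begin{equation}\label{eq:value}
\ev(u_{x,\eta})=\sigma(x,\eta)\,y_I(\eta),
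\qquad
\sigma(x,\eta)=\prod_{e\in I}\ \prod_{i=0}^{\eta_e-1}(-1)^i x_e.
\end{equation}
In particular, $u_{a,\gamma}$ takes the value $\pm1$ on an integral cycle.
Hence it generates $\MH^{\rho(\gamma),\gamma}(G)_{a\to\bullet}\cong\ZZ$, and $\ev$ is injective on this group.
Since $(a,\gamma,0)$ is compatible for every admissible pair $(a,\gamma)$, this proves the basis assertion.

Finally, $\sigma(a,\alpha)\sigma(a^\alpha,\beta)=\sigma(a,\gamma)$.
Equations \eqref{eq:sign}, \eqref{eq:mult} and \eqref{eq:value} now give
\[
\ev(u_{a,\alpha}u_{a^\alpha,\beta})=\sigma(a,\gamma)\,y_I(\alpha)y_I(\beta)=\varepsilon(\alpha,\beta)\ev(u_{a,\gamma}),
\]
and the product formula follows.
\end{proof}

\begin{corollary}\label{cor:pres}
As a ring, not necessarily with unit, $R(G)$ is presented by the generators $u_{a,Z}$, with $Z$ incident to $a$, and the following relations.
First, $u_{a,Y}u_{a^Y,\varnothing}=u_{a,Y}$.
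Second,
\[
u_{a,Y}\,u_{b,Z}=\chi_Y(J,I_0)\,\chi_Z(J',I_0)\,\chi_{Y\cup Z}(J,I_0,J')\,\chi_{Y\cap Z}(I_0)\;
u_{a,Y\cup Z}\,u_{a^{Y\cup Z},Y\cap Z}
\]
if $b=a^Y$, the sets $Y\cup Z$ and $Y\cap Z$ are incident to $a$, and $r(Y)+r(Z)=r(Y\cup Z)+r(Y\cap Z)$.
Here $I_0$, $(J,I_0)$ and $(J',I_0)$ are any ordered bases of $Y\cap Z$, $Y$ and $Z$.
In all other cases $u_{a,Y}u_{b,Z}=0$.
\end{corollary}

\begin{proof}
The level sets of $\one_Y+\one_Z$ are $Y\cup Z$ and $Y\cap Z$.
So the relations are instances of Theorem~\ref{thm:ring}, with the sign computed from the optimal basis $J\cup I_0\cup J'$.
To see that they suffice, we sort as in \cite{Liu26}.
Consider a monomial with sets $Y_1,\dots,Y_m$.
If $Y_i\not\supseteq Y_{i+1}$, the relation at this position either kills the monomial or lowers $\sum_i i\,\#Y_i$.
Thus the relations reduce every monomial to $0$ or to some $\pm u_{a,\alpha}$, and the classes $u_{a,\alpha}$ are a basis of $R(G)$.
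\end{proof}

For example, if $Y\subseteq Z$ are incident to $a$, the relation reads
\[
u_{a,Y}\,u_{a^Y,Z}=(-1)^{r(Y)(r(Z)-r(Y))}\,u_{a,Z}\,u_{a^Z,Y}.
\]

\section{Examples}

\subsection{Buildings and Coxeter groups}
Let $(W,S)$ be any Coxeter system, with length function $|w|$.
A subset $T\subseteq S$ is \emph{spherical} if the subgroup $W_T$ is finite, and then $w_T$ denotes its longest element.
Let $G$ be the chamber graph of a building of type $(W,S)$, with Weyl distance $\delta$, so that $d(a,b)=|\delta(a,b)|$.
We use the standard facts that any two chambers lie in an apartment, that apartments are convex, and that residues are gated \cite[Chapter~5]{AB08}.

\begin{theorem}\label{thm:building}
The group $\MH_{k,\ell}(G)$ is free.
It has a basis indexed by the sequences of chambers $(x_0,\dots,x_m)$ with $\delta(x_{i-1},x_i)=w_{T_i}$, where $T_1\supseteq\dots\supseteq T_m$ are nonempty spherical sets with
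\[
\sum_i\#T_i=k,\qquad\sum_i|w_{T_i}|=\ell.
\]
All magnitude homotopy types of $G$ are homotopy equivalent to wedges of spheres.
\end{theorem}

\begin{proof}
Since apartments are convex, $[a,b]$ is isomorphic to the interval $[1,\delta(a,b)]$ in the weak order of $W$.
By Bj\"orner's theorem \cite[Theorem~3.2.7]{BB05}, for $a\ne b$ the open interval is homotopy equivalent to $S^{\#T-2}$ if $\delta(a,b)=w_T$ for a spherical set $T$, and it is contractible otherwise.

Let $\delta(a,b)=w_T$, and let $R$ be the residue of type $T$ containing $a$.
It is gated, has diameter $|w_T|$, and has $[a,b]$ as an apartment.
We claim that $\hull{a,b}=R$.
Let $x\in R$, let $y$ be its gate in $\hull{a,b}\subseteq R$, and choose $z\in[a,b]$ as far as possible from $y$.
Suppose that $|\delta(y,z)s|>|\delta(y,z)|$ for some $s\in T$.
By the building axioms, the $s$-neighbor of $z$ in $[a,b]$ would then be farther from $y$.
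So no such $s$ exists, and $\delta(y,z)=w_T$.
Now $|w_T|\ge d(x,z)=d(x,y)+|w_T|$ gives $x=y$, proving the claim.

As $d(a,b)$ is the diameter of $R$, the gate condition holds.
The nested chains are exactly the sequences in the statement, so Corollary~\ref{cor:spheres} applies.
\end{proof}

Suppose that $S$ is finite and that each panel of type $s$ has $t_s+1<\infty$ chambers.
Let $t_T$ be the product of the $t_s$ along a reduced word for $w_T$.
There are $t_T$ chambers at Weyl distance $w_T$ from a given one, so
\[
\sum_{k,\ell}\rank\MH_{k,\ell}(G)_{a\to\bullet}\,u^kq^\ell
=\sum_{T_1\supseteq\dots\supseteq T_m}\ \prod_{i=1}^m t_{T_i}\,u^{\#T_i}q^{|w_{T_i}|}.
\]
For $t_s=1$, this extends the formula of \cite{Koi26a} from finite and affine types to the Cayley graph of every Coxeter group.
That graph is a partial cube whose coordinates are the reflections.
By Theorem~\ref{thm:char} it is a COM-graph, so Theorem~\ref{thm:ring} also gives its integral cohomology ring.

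\subsection{Generalized polygons}
Let $G$ be a $(t+1)$-regular bipartite graph of diameter $n\ge2$ and girth $2n$, that is, the incidence graph of a generalized $n$-gon of order $t$.
Vertices at distance less than $n$ are joined by a unique geodesic.
For vertices at distance $n$, the open interval is a disjoint union of $t+1$ chains, so $\Gamma(a,b)$ has homology $\ZZ^t$ in degree $2$.
The critical pairs are therefore those at distance $1$ or $n$.

Edges are gated because $G$ is bipartite.
The gated hull of a pair at distance $n$ contains a $2n$-cycle.
Every vertex is at distance $n$ from some vertex of this cycle, so the hull is all of $G$ by the argument used for buildings.
Hence the gate condition holds.
Each vertex is at distance $n$ from $t^{n-1}$ others.
By Corollary~\ref{cor:spheres}, the homology is free and
\[
\sum_{k,\ell}\rank\MH_{k,\ell}(G)_{a\to\bullet}\,u^kq^\ell
=\frac{1+tuq}{(1-uq)(1-t^nu^2q^n)}.
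\]
The case $t=1$ is Gu's result for even cycles \cite{Gu18}, and $(n,t)=(3,2)$ is the Heawood graph.

\subsection{A partial cube that is not a COM-graph}
Let $G$ be the subdivision of $K_4$, realized as the partial cube of subsets of $\{1,2,3,4\}$ with one or two elements.
Its cells are its vertices, its $12$ edges and $4$ hexagons.
The vertex $\{4\}$ has no gate in the hexagon on $\{1,2,3\}$.
Every proper convex subgraph lies in a hexagon or in a star, so $\ell=4$ in Theorem~\ref{thm:sharp}.

There are $72$ face flags of length $4$.
The $24$ flags that repeat an edge contribute to $\MH_{4,4}$, and the $48$ flags consisting of a hexagon and an edge contribute to $\MH_{3,4}$.
The only other contributions have crossing vector $(1,1,1,1)$.
They come from the six ordered pairs of complementary $2$-sets, each of whose open intervals is homotopy equivalent to a circle.
Thus $\MH_{4,4}(G)\cong\ZZ^{24}$ and $\MH_{3,4}(G)\cong\ZZ^{54}$, and the total rank in length $4$ exceeds the number of face flags by six.

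\end{document}
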